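\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Extendability is undecidable]
{Extendability of surface automorphisms over homology 3-spheres is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 57K30, 57M60, 03D35, 68Q17.}
\keywords{Extendable map, homology sphere, Johnson homomorphism, Dehn filling, Hilbert's tenth problem.}

\begin{abstract}
The periodic surface automorphisms that can be induced by automorphisms of $S^3$ have been completely classified. We study automorphisms of infinite order. In every sufficiently large genus, no algorithm decides whether a given automorphism, even a pseudo-Anosov one, extends over some integral homology 3-sphere. Over $S^3$ itself the problem is NP-hard. Both results also hold when the embedded surface is required to be a Heegaard surface. The proof produces an undecidable problem about symmetric Dehn fillings as well.
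\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Throughout, $\Sigma_g$ is the closed oriented surface of genus $g$, and $\Aut(\cdot)$ is the diffeomorphism group. A \emph{homology sphere} is a closed 3-manifold with the integral homology of $S^3$. We say that $f\in\Aut(\Sigma_g)$ is \emph{extendable} over a 3-manifold $M$ when some embedding $e:\Sigma_g\hookrightarrow M$ and some $\phi\in\Aut(M)$ satisfy $\phi\circ e=e\circ f$. Neither map has to be periodic. The property depends only on the conjugacy class of the mapping class of $f$.

Periodic maps are well understood. After the genus two case \cite{GWWZ}, Ni, Wang and Wang \cite{NWW} studied their extensions over arbitrary homology spheres, and deduced the classification over $S^3$ in the orientation-preserving category. C.~Wang and W.~Wang \cite{WW} completed it by treating the orientation-reversing types. The answer is a list of arithmetic conditions on the quotient orbifold, and a Heegaard surface always suffices.

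In infinite order, Funayoshi and Koda \cite{FK} showed that Heegaard surfaces of $S^3$ suffice in genus two. Several neighboring problems have effective solutions. Bonahon \cite{B} determined the cobordism group of surface automorphisms, and Casson and Long \cite{CL} gave an algorithm that tests whether a pseudo-Anosov map extends over a compression body. One can also decide whether a compact 3-manifold embeds in $S^3$ \cite{MSTW} and, by work of Schmalian, whether one 3-manifold is a Dehn filling of another (see \cite[Theorem 2.5]{BD}). This suggests the following question.

\begin{question}
Can all extendable automorphisms be classified, over $S^3$ or over homology spheres? Is there at least an algorithm that recognizes them?
\end{question}

For homology spheres the answer is negative.

\begin{thm}\label{thm:undecidable}
There is an integer $g_0$ such that, for each fixed $g\geq g_0$, no algorithm decides whether a given orientation-preserving pseudo-Anosov mapping class of $\Sigma_g$ is extendable over some homology sphere. The same holds if the embedded surface is required to be a Heegaard surface.
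\end{thm}

For $S^3$ we do not settle decidability. We do exclude any efficiently checkable criterion, unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm:NP}
With the genus as part of the input, it is NP-hard to decide whether a surface automorphism is extendable over $S^3$. The same holds if the embedded surface is required to be a Heegaard surface.
\end{thm}

An input is a triangulated surface together with a product of PL homeomorphisms, each given by a simplicial isomorphism between two subdivisions. In Theorem \ref{thm:undecidable} one may equally use words in a fixed finite generating set of the mapping class group.

If the surface is replaced by a compact 3-manifold, a setting also considered in \cite{NWW}, then periodic maps already give undecidability.

\begin{thm}\label{thm:periodic}
No algorithm decides whether an automorphism of order $8$ of a compact oriented 3-manifold bounded by tori is extendable over some homology sphere.
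\end{thm}

All three results come from Theorem \ref{thm:main}, which converts Diophantine systems into surface automorphisms. There are two mechanisms. First, a Dehn filling is a homology sphere when one determinant equals $\pm1$, and a cyclic symmetry splits this determinant into several equations in the same unknowns. Second, a single automorphism of a Heegaard surface can be made to record the homology of the splitting and of its Dehn fillings.

Section \ref{sect:theorems} introduces the invariant we use and states Theorem \ref{thm:main}. Section \ref{sect:examples} gives the basic examples, and Section \ref{sect:realization} assembles them into the required automorphism. Section \ref{sect:necessity} shows that every extension over a homology sphere yields a symmetric Dehn filling with the same homology. The fillings are analyzed in Section \ref{sect:fillings}, where the proofs are completed.

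Several ingredients have earlier sources. The twists in Example \ref{ex:twists} are the eyeglass twists and bubble moves of \cite{FS}. Lemma \ref{lem:Johnson} is familiar for handlebodies \cite{Mo}, and is a form of the cup product obstruction for hypersurfaces in $S^4$ \cite{H}. Satisfiability was encoded in Dehn fillings in \cite{dMRST}, by a different method. Hilbert's tenth problem has been used for extension and embedding problems in high dimensions \cite{CKMVW,MW}.

\section{The Johnson invariant and the main theorem}\label{sect:theorems}

Let $H$ be a lattice with a unimodular symplectic form $\langle\cdot,\cdot\rangle$, and let $\omega\in\Lambda^2H$ be the corresponding bivector. A \emph{Lagrangian} is a sublattice $L=L^\perp$. It is a direct summand, and the form identifies $H/L$ with the dual of $L$.

We say that $L$ \emph{kills} $\theta\in\Lambda^kH$ if $\theta$ maps to zero in $\Lambda^k(H/L)$. We also read $\theta$ as an alternating form on $H$, by
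\[
(p_1\wedge\cdots\wedge p_k)(q_1,\dots,q_k)=\det\langle p_i,q_j\rangle .
\]
Then $L$ kills $\theta$ exactly when $\theta$ vanishes on $L$. The following facts are immediate.
\begin{itemize}
\item $L$ kills $\omega$, and every monomial that has a factor in $L$.
\item If $L$ kills a nonzero multiple of $\theta$, then it kills $\theta$.
\item If $L$ kills $\theta$ and $v\in L$, then $L$ kills the contraction $\theta(v,\cdot,\dots,\cdot)$.
\end{itemize}

Now let $H=H_1(\Sigma_g;\Z)$. Suppose that $h$ lies in the Torelli group, that is, it acts trivially on $H$. Its mapping torus $Y_h$ has $H_1(Y_h)\cong H\oplus\Z$. A retraction onto $H$ gives a map $Y_h\to K(H,1)$, and the image of $[Y_h]$ in $H_3(K(H,1))=\Lambda^3H$ defines the \emph{Johnson invariant}
\[
\tau(h)\in\Lambda^3H/(\omega\wedge H).
\]
It makes sense to say that a Lagrangian kills $\tau(h)$. Write $T_c$ for the Dehn twist about a curve $c$. We use the same letter for an oriented curve and its homology class. We need the following properties \cite{J1,J2,CF}.
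\begin{itemize}
\item $\tau$ is a homomorphism, and $\tau(khk^{-1})=k_*\tau(h)$ for every orientation-preserving $k$.
\item $\tau(T_c)=0$ if $c$ is separating.
\item If nonseparating curves $d,e$ cobound a subsurface of genus one, containing curves $a,b$ that meet once, then $\tau(T_eT_d^{-1})=\pm a\wedge b\wedge d$.
\end{itemize}

\begin{lem}\label{lem:Johnson}
Suppose that $f\in\Aut(\Sigma_g)$ is extendable over a homology sphere and that $f^8$ lies in the Torelli group. Then $H=L_1\oplus L_2$, where $L_1,L_2$ are Lagrangians which both kill $\tau(f^8)$, and $f_*$ preserves the set $\{L_1,L_2\}$.
\end{lem}

\begin{proof}
The surface cuts the homology sphere into $M_1$ and $M_2$. By Mayer--Vietoris, $H\cong H_1(M_1)\oplus H_1(M_2)$. The kernels $L_i$ of $H\to H_1(M_i)$ are therefore complementary. They are isotropic, hence Lagrangian, and $f_*$ permutes them.

Let $\phi$ be the extension and put $h=f^8$. The map $\phi^8$ preserves $M_i$ and acts trivially on $H_1(M_i)=H/L_i$. Its mapping torus on $M_i$ is an oriented 4-manifold $Z$ with $\partial Z=Y_h$ and $H_1(Z)\cong H/L_i\oplus\Z$. Choose a class in $H_1(Y_h)$ of degree one over the circle, and use it to split both homology groups. Then $Y_h\to K(H,1)\to K(H/L_i,1)$ extends over $Z$, so $[Y_h]$ maps to zero.
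\end{proof}

We next describe the equations. A \emph{system} $\mathcal S$ in $r\geq2$ unknowns consists of
\begin{itemize}
\item symmetric integer $r\times r$ matrices $Q_1,Q_2,Q_4$ with even diagonal entries;
\item disjoint sets $I_1,\dots,I_n\subset\{1,\dots,r\}$, all of whose elements index zero rows of $Q_1$;
\item integers $c_1,\dots,c_n$.
\end{itemize}
A \emph{solution} is a vector $(x_1,\dots,x_r)\in\Z^r$ such that, with $X=\diag(x_1,\dots,x_r)$,
\begin{equation}\label{eq:system}
\det(1+8XQ_d)=1\quad(d=1,2,4),\qquad
\sum_{i\in I_j}x_i=c_j\quad(1\leq j\leq n).
\end{equation}

Suppose that an automorphism $\sigma$ of order $8$ of a 3-manifold $N$ permutes its boundary tori freely. A Dehn filling of all these tori is \emph{invariant} if $\sigma$ permutes the filling slopes. In that case $\sigma$ extends over the filling.

\begin{thm}\label{thm:main}
From a system $\mathcal S$ one can construct such a pair $(N,\sigma)$, an integer $g(\mathcal S)$ that does not depend on $c_1,\dots,c_n$, and for each $g\geq g(\mathcal S)$ an orientation-preserving $f\in\Aut(\Sigma_g)$, so that the following are equivalent:
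\begin{enumerate}
\item $\mathcal S$ has a solution;
\item some invariant filling of $N$ is a homology sphere;
\item $f$ is induced on a Heegaard surface by an automorphism of a homology sphere;
\item $f$ is extendable over a homology sphere.
\end{enumerate}

Moreover, $f$ is induced on a Heegaard surface by an automorphism of every invariant filling of $N$. For $g=g(\mathcal S)$ the construction takes polynomial time, when the integers in $\mathcal S$ are written in unary.
\end{thm}

\section{Basic examples}\label{sect:examples}

Fix a system $\mathcal S$. Indices $t,t'$ range over $\Z/8$.

\subsection{A periodic map}

\begin{example}\label{ex:link}
Let $\sigma$ be the rotation of $S^3=\mathbb R^3\cup\{\infty\}$ through $\pi/4$ about the vertical axis. For $1\leq j\leq n$, let $O_j$ be the horizontal circle of radius $j$ at height $j$, centered on the axis. For $i\in I_j$, let $U_{i,0}$ be a small meridian of $O_j$, with linking number $1$. For the other $i\leq r$, let $U_{i,0}$ be a small split unknot. Choose these so that the circles $U_{i,t}=\sigma^tU_{i,0}$ lie in disjoint balls away from the axis. Put
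\[
\Lambda_t=Q_1+(-1)^tQ_2+2\cos(\pi t/2)\,Q_4 .
\]
These are symmetric integer matrices with even diagonal, and $\Lambda_t=\Lambda_{-t}$.

To add a \emph{clasp}, band $U_{i,0}$ to a small meridian of another component $U_{i',t}$, and repeat this on the seven translates. This changes $\lk(U_{i,0},U_{i',t})$ by $\pm1$, or by $\pm2$ if $i=i'$ and $t=4$. The only other linking numbers that change are those equal to it by symmetry. Add the least number of clasps, along disjoint arcs missing the axis, so that distinct components satisfy
\[
\lk(U_{i,t},U_{i',t'})=\Lambda_{t-t'}(i,i').
\]
Let $\mu_{i,t}$ be the meridian of $U_{i,t}$, and let $\lambda_{i,t}$ be its longitude of framing $\Lambda_0(i,i)$.

Define $N$ by removing neighborhoods of the $U_{i,t}$ and performing $(8c_j+1)$-surgery on each $O_j$. The map $\sigma$ acts by a translation on the torus around $O_j$, so it extends periodically over the new solid torus. This gives the pair $(N,\sigma)$.
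\end{example}

\begin{example}\label{ex:surface}
Flatten the link equivariantly to a diagram in the horizontal plane. Enlarge the diagram, away from its crossings, to a connected invariant plane graph containing the origin. Let $R$ be an invariant regular neighborhood of this graph, containing the link.

The exterior $V$ of $R$ is a handlebody. Also, $R$ is built from a neighborhood of the link and some balls by attaching 1-handles, including one at each crossing. Hence $\partial R$ splits $N$ into $V$ and a compression body $C$ with negative boundary $\partial N$.

On the torus around $U_{i,0}$, remove an open disk containing all the feet of the 1-handles. This leaves a one-holed torus $F_{i,0}\subset\partial R$ whose boundary bounds a disk in $C$. Put $F_{i,t}=\sigma^tF_{i,0}$. We draw the slopes of $\partial N$ on these subsurfaces, and put $\omega_{i,t}=\mu_{i,t}\wedge\lambda_{i,t}$.

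A \emph{trivial handle} is a pair of curves $(a,b)$ meeting once, where $a$ bounds a disk in $C$ and $b$ bounds a disk in $V$. Stabilize the splitting along $r$ free orbits away from the $F_{i,t}$. This creates trivial handles $(y_{i,t},z_{i,t})=\sigma^t(y_{i,0},z_{i,0})$. Call the new surface $\Sigma^\circ$, and keep the names $C,V$ for its sides. It contains a point $o$ of the axis. Put $H^\circ=H_1(\Sigma^\circ)$.

Choose three finite sets of simple closed curves on $\Sigma^\circ$, all missing $o$.
\begin{itemize}
\item $\mathcal C$ consists of the belt curves of the 1-handles, meridians of the $n$ surgery solid tori, the curves $y_{i,t}$, and all their translates. They bound disks in $C$.
\item $\mathcal V$ consists of disk boundaries in $V$ that span $\ker(H^\circ\to H_1(V))$. One may use the regions of the plane graph and the curves $z_{i,t}$.
\item $\mathcal W$ consists of nonseparating curves that span $H^\circ$.
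\end{itemize}
The sizes of these sets and the genus of $\Sigma^\circ$ do not depend on the $c_j$.

A filling of $N$ along slopes $\gamma_{i,t}$ turns $C$ into a handlebody $C_\gamma$. The curves in $\mathcal C$ and the $\gamma_{i,t}$ include the boundaries of a disk system that cuts $C_\gamma$ into balls. So they span $\ker(H^\circ\to H_1(C_\gamma))$.
\end{example}

\subsection{Maps of infinite order}

Let $\Sigma$ be any further stabilization of $\Sigma^\circ$ away from the $F_{i,t}$. Let $\mathcal G$ be the group of mapping classes of $\Sigma$ that extend over both $C$ and $V$, by the identity on $\partial N$.

\begin{example}\label{ex:twists}
Let a pair of pants in $\Sigma$ have boundary curves $c,d,e$, and suppose that $c$ bounds a disk on one side. Then $d$ and $e$ cobound an annulus on that side. Twisting along the disk and along the annulus shows that $T_c$ and $T_eT_d^{-1}$ extend over that side. This gives two kinds of elements of $\mathcal G$.

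(1) If $c$ bounds disks on both sides, then $T_eT_d^{-1}\in\mathcal G$.

(2) If $c$ and $d$ bound disks on opposite sides, then $\eta=T_eT_c^{-1}T_d^{-1}\in\mathcal G$. Since $e=c+d$ in homology for suitable orientations,
\begin{equation}\label{eq:eyeglass}
\eta_*p=p\pm\big(\langle c,p\rangle d+\langle d,p\rangle c\big).
\end{equation}

Any two disjoint curves $c,d$ lie on such a pair of pants, namely a neighborhood of their union with a connecting arc.
\end{example}

\begin{lem}\label{lem:values}
Let $(a,b)$ be a trivial handle. Let $w,c,c'$ be simple closed curves missing $a\cup b$, where $w$ is nonseparating, $c$ bounds a disk in $C$, and $c'$ bounds a disk in $V$. Then each of
\[
a\wedge b\wedge w,\qquad b\wedge c\wedge w,\qquad a\wedge c'\wedge w,\qquad z_{i,0}\wedge\omega_{i,0}
\]
is the Johnson invariant of a Torelli element of $\mathcal G$ that is a product of at most ten Dehn twists.
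\end{lem}

\begin{proof}
Signs can be corrected by taking inverses. The boundary of a neighborhood of $a\cup b$ bounds disks on both sides. Apply Example \ref{ex:twists} (1) to this curve and $w$. We get $\rho\in\mathcal G$ with $\tau(\rho)=\pm a\wedge b\wedge w$.

Apply Example \ref{ex:twists} (2) to $c$ and $b$. By \eqref{eq:eyeglass}, we have $\eta_*a=a\pm c$, $\eta_*b=b$ and $\eta_*w\in w+\Z b$. Hence
\[
\tau(\eta\rho\eta^{-1}\rho^{-1})=\eta_*\tau(\rho)-\tau(\rho)=\pm b\wedge c\wedge w .
\]
The third case is symmetric. For the last one, apply Example \ref{ex:twists} (2) to the separating curve $\partial F_{i,0}$ and to $z_{i,0}$.
\end{proof}

\section{Construction of the automorphism and its extensions}\label{sect:realization}

\subsection{A rigid trivector}

Let $E=A\oplus B$ be the lattice with symplectic basis $a_1,b_1,\dots,a_{10},b_{10}$, where the $a_k$ span $A$ and the $b_k$ span $B$. A bar denotes reduction modulo $3$. Note that $A\wedge B\wedge E$ consists of the 3-forms that vanish on both $A$ and $B$.

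\begin{lem}\label{lem:core}
There is $\theta_0\in A\wedge B\wedge E$ whose reduction modulo $3$ has the following properties.
\begin{enumerate}
\item It vanishes on no Lagrangian of $\bar E$ other than $\bar A$ and $\bar B$.
\item No nonzero linear map $\epsilon:\bar A\to\bar B$ satisfies
\begin{equation}\label{eq:cocycle}
\theta_0(\epsilon a,a',a'')+\theta_0(a,\epsilon a',a'')+\theta_0(a,a',\epsilon a'')=0
\end{equation}
for all $a,a',a''\in\bar A$. The same is true with $A$ and $B$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a form uniformly at random from $\mathcal F=\bar A\wedge\bar B\wedge\bar E$, which is the annihilator of $\Lambda^3\bar A\oplus\Lambda^3\bar B$. We bound the probability of each failure.

Let $U\neq\bar A,\bar B$ be a Lagrangian. We have
\[
\Lambda^3U\cap(\Lambda^3\bar A\oplus\Lambda^3\bar B)=\Lambda^3(U\cap\bar A)\oplus\Lambda^3(U\cap\bar B).
\]
Indeed, let $\xi_A+\xi_B$ belong to the left side. Contracting with two functionals that vanish on $\bar B$ shows that all double contractions of $\xi_A$ lie in $U\cap\bar A$. So $\xi_A\in\Lambda^3(U\cap\bar A)$, and likewise for $\xi_B$.

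Put $\alpha=\dim(U\cap\bar A)$ and $\beta=\dim(U\cap\bar B)$, so that $\alpha+\beta\leq10$. Vanishing on $U$ imposes $120-\binom\alpha3-\binom\beta3$ independent conditions on $\mathcal F$. This number is $36$ if $\max(\alpha,\beta)=9$, which holds for fewer than $2\cdot3^{11}$ Lagrangians. Otherwise it is at least $64$, and the total number of Lagrangians is $\prod_{k=1}^{10}(3^k+1)<2\cdot3^{55}$. So (1) fails with probability less than $2\cdot3^{-25}+2\cdot3^{-9}$.

Next let $\epsilon$ have rank $e\geq1$. The left side of \eqref{eq:cocycle} defines a linear map from $\mathcal F$ onto $\epsilon^*(\bar B^*)\wedge\Lambda^2\bar A^*$. This space has dimension $120-\binom{10-e}{3}$, which is $36,64,85,100$ for $e=1,2,3,4$, and at least $110$ for $e\geq5$. There are at most $3^{20e}$ maps of rank $e$, and $3^{100}$ maps in all. So (2) fails with probability at most
\[
2(3^{-16}+3^{-24}+3^{-25}+3^{-20}+3^{-10}).
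\]
The two bounds add up to less than $1$. Lift a successful form to $A\wedge B\wedge E$.
\end{proof}

We fix $\theta_0$ once and for all. It does not depend on $\mathcal S$.

\subsection{The automorphism}

On a small ball about $o$, the map $\sigma$ is a rotation and $\Sigma^\circ$ is the equatorial disk. Decrease the angle of rotation radially until it becomes zero on a smaller ball. This gives an automorphism $\sigma'$ of $(N,\Sigma^\circ)$.

Choose any
\[
s\geq\max\{2,\ |\mathcal C||\mathcal W|,\ |\mathcal V||\mathcal W|\}.
\]
Stabilize $10+s$ times inside the smaller ball, creating trivial handles $(a_k,b_k)$ for $k\leq10$ and $(u_l,v_l)$ for $l\leq s$. Call the resulting surface $\Sigma$. Its genus takes every value $g\geq g(\mathcal S)$, where $g(\mathcal S)$ corresponds to the least $s$. There is an orthogonal decomposition
\[
H=H_1(\Sigma)=E\oplus E'\oplus H^\circ,
\]
where $E'$ is spanned by the $u_l,v_l$. The map $\sigma'$ preserves $\Sigma$. It acts trivially on $E\oplus E'$ and as $\sigma_*$ on $H^\circ$. Its eighth power on $\Sigma$ is a Dehn twist about a separating curve.

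Define
\[
\beta_1=u_1\wedge v_1,\quad
\beta_2=u_1\wedge u_2,\quad
\beta_3=u_1\wedge v_2,\quad
\beta_4=\sum_{l<s}u_{l+1}\wedge v_l ,
\]
and obtain $\beta'_k$ from $\beta_k$ by exchanging the letters $u$ and $v$. Let $\delta_1,\dots,\delta_s$ list the bivectors $c\wedge w$ with $c\in\mathcal C$ and $w\in\mathcal W$, padded with zeros. Define $\delta'_1,\dots,\delta'_s$ in the same way from $\mathcal V$ and $\mathcal W$. Put
\[
\nu=\sum_{k=1}^4(b_k\wedge\beta_k+a_k\wedge\beta'_k)
+\sum_{l=1}^s(v_l\wedge\delta_l+u_l\wedge\delta'_l)
+\sum_{i=1}^r z_{i,0}\wedge\omega_{i,0}.
\]
Every monomial of $\theta_0$ and of $\nu$ has one of the forms in Lemma \ref{lem:values}. Multiplying the corresponding maps, we get a Torelli element $h\in\mathcal G$ with $\tau(h)=\theta_0+3\nu$. The automorphism in Theorem \ref{thm:main} is
\[
f=h\circ\sigma'|_\Sigma .
\]

\begin{prop}\label{prop:extension}
The map $f$ is induced on a Heegaard surface by an automorphism of every invariant filling of $N$. Its eighth power lies in the Torelli group, and $\tau(f^8)=8\theta_0+3\theta'$, where
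\begin{equation}\label{eq:theta}
\theta'=8\sum_{k=1}^4(b_k\wedge\beta_k+a_k\wedge\beta'_k)
+\sum_{l}(v_l\wedge\hat\delta_l+u_l\wedge\hat\delta'_l)
+\sum_{i,t}z_{i,t}\wedge\omega_{i,t}
\end{equation}
and $\hat\delta=\sum_t\sigma_*^t\delta$.
\end{prop}

\begin{proof}
The surface $\Sigma$ is a Heegaard surface of every filling. The map $h$ extends over the filling by the identity on the new solid tori, and $\sigma'$ extends if the filling is invariant. Next,
\[
f^8=\Big(\prod_{t=0}^7\sigma'^{\,t}h\,\sigma'^{-t}\Big)\sigma'^{\,8}.
\]
The last factor is a separating twist. So $f^8$ is in the Torelli group and $\tau(f^8)=\sum_t(\sigma'_*)^t\tau(h)$.
\end{proof}

\begin{rem}\label{rem:time}
The construction takes polynomial time for the least $s$. There are polynomially many clasps, so the link has a diagram of polynomial size. The same bound follows for a triangulation of $\Sigma$, for the map $\sigma'$, and for the curves in $\mathcal C,\mathcal V,\mathcal W$. The arcs in Example \ref{ex:twists} can be taken to be simple edge paths in a subdivision. Thus $h$ is a product of polynomially many twists about curves of polynomial size. The part realizing $\theta_0$ is a fixed word.
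\end{rem}

In what follows we use only that $h$ is a Torelli element of $\mathcal G$ with the stated Johnson invariant. This leaves room for a further choice, for which we claim no time bound.

\begin{prop}\label{prop:pA}
One can choose $h$ algorithmically so that $f$ is pseudo-Anosov.
\end{prop}

\begin{proof}
Consider the ten one-holed tori around the handles $(a_k,b_k)$. Take their boundary curves, and all band sums of two of these curves along arcs outside the two tori concerned. All these curves separate and bound disks on both sides. So the group $\mathcal T$ generated by their twists lies in $\mathcal G\cap\ker\tau$, and we may replace $h$ by any element of $\mathcal Th$.

Every essential curve $\gamma$ meets one of these curves essentially. Indeed, if $\gamma$ misses the ten boundaries, then it is essential and nonperipheral in the complement of two of the tori. Some arc joining those two meets $\gamma$ essentially, and so does the resulting band sum. Hence $\mathcal T$ has no finite orbit of curves, and it contains a pseudo-Anosov element $p$ by \cite{I}.

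The pseudo-Anosov classes are exactly the loxodromic isometries of the curve complex, which is hyperbolic \cite{MM}. Let $p^+,p^-$ be the attracting and repelling points of $p$. No Dehn twist fixes $p^-$. So, after composing $f$ with a twist in $\mathcal T$ if necessary, we have $f(p^+)\neq p^-$. Then $p^mf$ is loxodromic for large $m$. Thus $\mathcal Tf$ contains a pseudo-Anosov class, which we find by enumeration and the algorithm of \cite{BH}.
\end{proof}

\section{Conditions forced by an extension}\label{sect:necessity}

We first show that the rigidity of $\theta_0$ survives the addition of the other terms.

\begin{lem}\label{lem:lift}
Let $H=E\oplus H''$ be an orthogonal sum, and let $\theta'\in E\wedge\Lambda^2H''+\Lambda^3H''$. If a Lagrangian $L\subset H$ kills $8\theta_0+3\theta'$, then $L$ contains $A$ or $B$.
\end{lem}

\begin{proof}
Let $U$ be the projection of $\bar L$ to $\bar E$. Then $\theta_0$ vanishes on $U$, and the orthogonal complement of $U$ in $\bar E$ is $\bar L\cap\bar E\subset U$. If $U$ were not Lagrangian, it would contain at least four Lagrangians, contrary to Lemma \ref{lem:core} (1). So $U$ is $\bar A$ or $\bar B$. By symmetry assume $U=\bar A$.

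Write $p_A,p_B$ for the components of $p\in H$ in $A,B$. Suppose that $p_B\in qB$ for all $p\in L$, where $q\geq3$ is a power of $3$. We have just proved this for $q=3$, and we now prove it for $3q$. Put $\epsilon(p)=p_B/q$.

We have $\langle A,L\rangle\subset q\Z$, and $H/L$ is the dual of $L$. So there is a homomorphism $A\to L$, $a\mapsto\tilde a$, with $\tilde a\equiv a\pmod q$. Let $a,a'\in A$ and $p\in L$. Each monomial of $\theta'$ has at most one factor in $E$, so $\theta'(a,a',p)=0$. Hence $\theta'(\tilde a,\tilde a',p)$ is divisible by $q$, and therefore $\theta_0(\tilde a,\tilde a',p)$ is divisible by $3q$. Expand the latter, using that $\theta_0$ vanishes on $A$, and divide by $q$. We get
\[
\theta_0(\epsilon\tilde a,a',p_A)+\theta_0(a,\epsilon\tilde a',p_A)+\theta_0(a,a',\epsilon p)\equiv0\pmod 3 .
\]

Taking $p=\tilde a''$ and applying Lemma \ref{lem:core} (2) gives $\epsilon\tilde a\equiv0$ for all $a$. It follows that $\theta_0(a,a',\epsilon p)\equiv0$ for every $p\in L$. For a nonzero functional $\ell$ on $\bar A$, the map $a\mapsto\ell(a)\,\epsilon p$ then satisfies \eqref{eq:cocycle}. So $\epsilon p\equiv0\pmod3$, as required.

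By induction $p_B=0$ for all $p\in L$. Thus $A\subset L^\perp=L$.
\end{proof}

\begin{prop}\label{prop:necessity}
If $f$ is extendable over a homology sphere, then some invariant filling of $N$ is a homology sphere.
\end{prop}

\begin{proof}
Take $H=L_1\oplus L_2$ from Lemma \ref{lem:Johnson}. By Proposition \ref{prop:extension} and Lemma \ref{lem:lift}, we may number the summands so that $A\subset L_1$ and $B\subset L_2$. Since $f_*$ fixes $A$, it preserves each $L_i$. Both Lagrangians kill $\theta_0$, and therefore both kill the trivector $\theta'$ in \eqref{eq:theta}. Let $\pi:H\to H/L_1$ be the projection.

\smallskip
\emph{Step 1: all $u_l$ lie in $L_1$.} Contracting $\theta'$ with $a_k$ shows that $L_1$ kills $\beta_1,\dots,\beta_4$. If $\pi u_1\neq0$, then $\pi v_1,\pi u_2,\pi v_2$ are rational multiples of $\pi u_1$. So $L_1$ meets the symplectic lattice spanned by $u_1,v_1,u_2,v_2$ in rank three, which is impossible. Thus $u_1\in L_1$. If $u_l\in L_1$ and $l<s$, contracting $\beta_4$ with $u_l$ gives $u_{l+1}\in L_1$.

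It follows that $L_1=A\oplus\operatorname{span}(u_l)\oplus L^\circ$, where $L^\circ$ is a $\sigma_*$-invariant Lagrangian of $H^\circ$.

\smallskip
\emph{Step 2: the span $K$ of $\mathcal C$ lies in $L_1$.} Contracting $\theta'$ with $u_l$ shows that $L_1$ kills $\hat\delta_l$. Extend scalars to $\mathbb C$. The $\hat\delta_l$ span the $\sigma_*$-invariant part of $K\wedge H^\circ$, so this whole part is killed.

The representation $H^\circ/L^\circ$ of $\Z/8$ is dual to $L^\circ$. Both are defined over $\mathbb Q$, so they are isomorphic. The classes $y_{i,t},z_{i,t}$ give $2r$ copies of the regular representation in $H^\circ$. Hence every eighth root of unity has multiplicity at least $r\geq2$ in $H^\circ/L^\circ$.

If $\pi K\neq0$, choose an eigenvector $p\in K$, with eigenvalue $\zeta$, such that $\pi p\neq0$. By the multiplicity bound there is an eigenvector $p'\in H^\circ$, with eigenvalue $\zeta^{-1}$, such that $\pi p\wedge\pi p'\neq0$. But $p\wedge p'$ is an invariant element of $K\wedge H^\circ$, a contradiction.

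\smallskip
\emph{Step 3: $L_2=\ker(H\to H_1(V))$.} Repeat Steps 1 and 2 for $L_2$, contracting with $b_k$ and then with $v_l$, and using $\beta'_k$ and $\hat\delta'_l$. We find that $L_2$ contains $B$, all $v_l$, and $\mathcal V$. These span the Lagrangian of $V$.

\smallskip
\emph{Step 4: $L_1$ comes from an invariant filling.} By the first two steps, $L_1$ kills the first two sums in \eqref{eq:theta}. So it kills $\sum z_{i,t}\wedge\omega_{i,t}$. Contracting with $y_{i,0}\in K$ shows that it kills $\mu_{i,0}\wedge\lambda_{i,0}$. Hence $L_1$ contains a nonzero class of $H_1(F_{i,0})$. As $L_1$ is a direct summand, it contains a primitive one, that is, a slope $\gamma_{i,0}$. By invariance it also contains $\gamma_{i,t}=\sigma^t\gamma_{i,0}$.

These slopes define an invariant filling $C_\gamma\cup V$. By Example \ref{ex:surface}, $L_1$ contains generators of the Lagrangian of $C_\gamma$, so it equals that Lagrangian. Therefore
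\[
H_1(C_\gamma\cup V)=H/(L_1+L_2)=0.\qedhere
\]
\end{proof}

\section{Equations and Dehn fillings}\label{sect:fillings}

\begin{prop}\label{prop:fillings}
An invariant filling of $N$ is a homology sphere if and only if its slopes are $\mu_{i,t}+x_i\lambda_{i,t}$ for a solution $(x_i)$ of $\mathcal S$.
\end{prop}

\begin{proof}
Write the slopes as $p_i\mu_{i,t}+x_i\lambda_{i,t}$ with $p_i\geq0$. Put $P=\diag(p_i)$ and $X=\diag(x_i)$. The first homology of the filling has the usual square presentation matrix on the meridians of the link. It commutes with the permutation $\sigma$. So its determinant is the product of its determinants $\Delta_\zeta$ on the eigenspaces, where $\zeta^8=1$.

Put $Q_8=0$. If $\zeta$ has order $d$, then $\sum_t\zeta^t\Lambda_t=8Q_d$. The meridians of the $O_j$ are fixed by $\sigma$, so they contribute only to $\zeta=1$. Hence
\[
\Delta_\zeta=\det(P+8XQ_d)\quad(d>1),\qquad
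\Delta_1=\det\begin{pmatrix}P+8XQ_1&8XJ\\ J^{T}&\diag(8c_j+1)\end{pmatrix},
\]
where $J_{ij}$ is $1$ if $i\in I_j$ and $0$ otherwise. These are integers, so the filling is a homology sphere exactly when each of them is $\pm1$.

For $d=8$ this says that $P$ is the identity. The sets $I_j$ are disjoint and index zero rows and columns of $Q_1$, so in that case
\[
\Delta_1=\det(1+8XQ_1)\prod_{j=1}^n\Big(8c_j+1-8\sum_{i\in I_j}x_i\Big).
\]
All the remaining factors are congruent to $1$ modulo $8$. They are units exactly when they equal $1$, which is \eqref{eq:system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:fillings} gives $(1)\Leftrightarrow(2)$. Proposition \ref{prop:extension} gives $(2)\Rightarrow(3)$ and the assertion about all invariant fillings. Clearly $(3)\Rightarrow(4)$, and Proposition \ref{prop:necessity} gives $(4)\Rightarrow(2)$. The time bound is Remark \ref{rem:time}.
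\end{proof}

It remains to choose the systems. If $Q$ is block diagonal, then $\det(1+8XQ)$ is a product of integers congruent to $1$ modulo $8$. So it equals $1$ exactly when each block gives $1$. Besides zero blocks we use three others:
\[
\begin{array}{c|c|c}
 &\text{block }Q&\det(1+8XQ)\\ \hline
\text{(a)}&\begin{pmatrix}2&2\\2&2\end{pmatrix}&1+16(x_1+x_2)\\[3mm]
\text{(b)}&\begin{pmatrix}0&1\\1&0\end{pmatrix}&1-64x_1x_2\\[3mm]
\text{(c)}&\begin{pmatrix}0&1&1\\1&0&1\\1&1&2\end{pmatrix}&1+16x_3-64(x_1x_2+x_1x_3+x_2x_3)
\end{array}
\]
Block (a) imposes $x_2=-x_1$, and block (b) imposes $x_1x_2=0$. On $(x_1,x_2,x_3)=(\xi,-\xi,-\xi')$, block (c) imposes $\xi'=4\xi^2$.

\begin{lem}\label{lem:universal}
There are systems $\mathcal S_c$, $c\in\Z$, differing only in the entry $c_1=c$, such that no algorithm decides for which $c$ the system $\mathcal S_c$ has a solution.
\end{lem}

\begin{proof}
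By the negative solution of Hilbert's tenth problem \cite{M}, there is an integer polynomial $\Phi(\xi_0,\dots,\xi_m)$ such that the set of $c$ for which $\Phi=0$, $\xi_0=c$ has an integer solution is not recursive. Introduce unknowns for the intermediate results in an evaluation of $\Phi$, and use
\[
16\xi\xi'=4(\xi+\xi')^2-4(\xi-\xi')^2 .
\]
This replaces $\Phi=0$ by finitely many equations that are linear or have the form $\xi'=4\xi^2$. Write each linear equation, including $\xi_0=c$, as a sum of terms $\pm\xi$ equal to a constant, with repetitions allowed.

Replace each unknown $\xi$ by a long chain of unknowns $x_1,x_2,\dots$ subject to $x_k+x_{k+1}=0$. Impose these equations by blocks (a), placed in $Q_2$ for odd $k$ and in $Q_4$ for even $k$. The chain supplies as many copies of $\xi$ and $-\xi$ as we need. So we can write the original equations using each member of a chain at most once. The linear equations now define disjoint sets $I_j$, and the quadratic ones define blocks (c) of $Q_1$ on other indices.
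\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
The number $g_0=g(\mathcal S_c)$ does not depend on $c$. Fix $g\geq g_0$. Theorem \ref{thm:main} and Proposition \ref{prop:pA} compute from $c$ a pseudo-Anosov class $f_c$ of $\Sigma_g$. Either of the two extension properties holds for $f_c$ exactly when $\mathcal S_c$ has a solution. Now apply Lemma \ref{lem:universal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NP}]
Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \cite{T}. Given such a formula, take one unknown $x_i$ for each occurrence of a literal. We may assume that there are at least two. Let $I_j$ be the set of occurrences in the $j$-th clause, and put $c_j=1$ and $Q_1=0$.

Call two occurrences \emph{conflicting} if one is the negation of the other. Each variable gives at most two conflicting pairs. Put a block (b) in $Q_2$ for the first pair, and in $Q_4$ for the second. Let $f$ be the automorphism given by Theorem \ref{thm:main}. It is constructed in polynomial time.

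If $f$ is extendable over $S^3$, the system has a solution. Each clause then contains an occurrence with $x_i\neq0$, and no two such occurrences conflict. So the formula is satisfiable.

Conversely, given a satisfying assignment, choose one true occurrence in each clause. Put $x_i=1$ for these and $x_i=0$ for the others, and consider the corresponding invariant filling. The components with $x_i=0$ are filled trivially, so they can be erased. Clasps occur only between conflicting occurrences, and hence every clasp is either erased or can be retracted. What remains is a split union of the unknots $O_j$, each with framing $9$ and with eight meridians of framing $1$. Blowing down the meridians leaves an unlink with all framings $1$. So the filling is $S^3$. By Theorem \ref{thm:main}, $f$ is induced on a Heegaard surface by an automorphism of $S^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
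Take the pairs $(N,\sigma)$ associated with $\mathcal S_c$. If $\mathcal S_c$ has a solution, then $\sigma$ extends over a homology sphere by Proposition \ref{prop:fillings}.

Conversely, suppose that $N$ lies in a homology sphere and that an automorphism of it extends $\sigma$. Each torus of $\partial N$ bounds a homology solid torus outside $N$, in which exactly one slope is null-homologous. These slopes are permuted by $\sigma$. By Mayer--Vietoris, filling $N$ along them gives a homology sphere. So $\mathcal S_c$ has a solution, and Lemma \ref{lem:universal} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
Belletti, G. and Detcherry, R., {\em Embeddability between 3-manifolds is not stable}, arXiv:2604.22387 (2026).

\bibitem{BH}
Bestvina, M. and Handel, M., {\em Train-tracks for surface homeomorphisms}, Topology 34 (1995): 109--140.

\bibitem{B}
Bonahon, F., {\em Cobordism of automorphisms of surfaces}, Annales scientifiques de l'\'Ecole Normale Sup\'erieure 16 (1983): 237--270.

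\bibitem{CKMVW}
\v{C}adek, M., Kr\v{c}\'al, M., Matou\v{s}ek, J., Vok\v{r}\'inek, L. and Wagner, U., {\em Extendability of continuous maps is undecidable}, Discrete \& Computational Geometry 51 (2014): 24--66.

\bibitem{CL}
Casson, A.~J. and Long, D.~D., {\em Algorithmic compression of surface automorphisms}, Inventiones Mathematicae 81 (1985): 295--303.

\bibitem{CF}
Church, T. and Farb, B., {\em Parameterized Abel--Jacobi maps and abelian cycles in the Torelli group}, Journal of Topology 5 (2012): 15--38.

\bibitem{dMRST}
de Mesmay, A., Rieck, Y., Sedgwick, E. and Tancer, M., {\em Embeddability in $\mathbb R^3$ is NP-hard}, Journal of the ACM 67 (2020); arXiv:1708.07734.

\bibitem{FS}
Freedman, M. and Scharlemann, M., {\em Powell moves and the Goeritz group}, arXiv:1804.05909 (2018).

\bibitem{FK}
Funayoshi, K. and Koda, Y., {\em Extending automorphisms of the genus-2 surface over the 3-sphere}, The Quarterly Journal of Mathematics 71 (2020): 175--196.

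\bibitem{GWWZ}
Guo, Y., Wang, C., Wang, S.~C. and Zhang, Y.~M., {\em Embedding periodic maps on surfaces into those on $S^3$}, Chinese Annals of Mathematics, Series B 36 (2015): 161--180.

\bibitem{H}
Hillman, J.~A., {\em Complements of connected hypersurfaces in $S^4$}, Journal of Knot Theory and Its Ramifications 26 (2017).

\bibitem{I}
Ivanov, N.~V., {\em Subgroups of Teichm\"uller modular groups}, Translations of Mathematical Monographs 115, American Mathematical Society, 1992.

\bibitem{J1}
Johnson, D., {\em An abelian quotient of the mapping class group $\mathcal I_g$}, Mathematische Annalen 249 (1980): 225--242.

\bibitem{J2}
Johnson, D., {\em A survey of the Torelli group}, Contemporary Mathematics 20 (1983): 165--179.

\bibitem{MW}
Manin, F. and Weinberger, S., {\em Algorithmic aspects of immersibility and embeddability}, arXiv:1812.09413 (2018).

\bibitem{MM}
Masur, H.~A. and Minsky, Y.~N., {\em Geometry of the complex of curves I: Hyperbolicity}, Inventiones Mathematicae 138 (1999): 103--149.

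\bibitem{M}
Matiyasevich, Y.~V., {\em Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{MSTW}
Matou\v{s}ek, J., Sedgwick, E., Tancer, M. and Wagner, U., {\em Embeddability in the 3-sphere is decidable}, Journal of the ACM 65 (2018), Article 5.

\bibitem{Mo}
Morita, S., {\em Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology 28 (1989): 305--323.

\bibitem{NWW}
Ni, Y., Wang, C. and Wang, S.~C., {\em Extending periodic automorphisms of surfaces to 3-manifolds}, arXiv:2003.11773 (2020).

\bibitem{T}
Tovey, C.~A., {\em A simplified NP-complete satisfiability problem}, Discrete Applied Mathematics 8 (1984): 85--89.

\bibitem{WW}
Wang, C. and Wang, W., {\em Extendable periodic automorphisms of closed surfaces over the 3-sphere}, arXiv:2111.06542 (2021).

\end{thebibliography}

\end{document}
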